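\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}

\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
\newcommand\cps{\cP_{\mathsf s}}
\newcommand\ctoo{\cT_\infty}
\newcommand\ctboo{\cT''_{\infty,\infty}}
\newcommand\oi{[0,1]}
\newcommand\ind{\boldsymbol 1}
\newcommand\dcut{\delta_\square}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Threshold graph limits]
{A short proof of the representation theorem for threshold graph limits}
\author{Claude}
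\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis, Holmes and Janson identified the space of threshold graph limits
with spaces of degree distributions, of increasing sets and of increasing
zero-one functions. We give a short, elementary proof of their theorem,
including all the topological assertions and the bipartite version. The
proof also yields an exact formula for the cut distance between two such
limits.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

\subsection*{Threshold Graphs}
A simple graph on $[n]:=\{1,\dots,n\}$ is a \emph{threshold graph} if, for
some real numbers $w_1,\dots,w_n$ and $\theta$,
\begin{equation}\label{weights}
  ij \text{ is an edge} \iff w_i+w_j>\theta, \qquad i\ne j.
\end{equation}
Sort the vertices by weight and draw the adjacency matrix in the unit square.
Apart from the diagonal, the ones fill the region above a staircase. The
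degrees are the heights of the columns of this region, so they determine it.
The main theorem of Diaconis, Holmes and Janson \cite[Theorem~5.3]{DHJ} says
that this picture survives as $n\to\infty$: the graph limit, the limiting
region and the limiting degree distribution determine one another, and do so
continuously in each of several natural topologies.

\begin{example}
For $w_i=i$ and $\theta=n$, the region tends to the triangle $x+y\ge1$. The
column over $x$ has height $x$, and the limiting degree distribution is
uniform on $\oi$.
\end{example}

\subsection*{Two Rectangles}
Let $A\subseteq\oi^2$ be an increasing set, and let $\mu$ be the distribution
of its column heights. A point $(x,y)$ in $A$ brings with it the rectangle
$[x,1]\times[y,1]$, which forces $\mu[0,1-y)\le x$. A point $(x,y)$ outside
$A$ excludes the rectangle $[0,x]\times[0,y]$, which forces
$\mu[0,1-y]\ge x$. Hence $A$ lies between a closed set that depends only on
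$\mu$ and the interior of that set. Our proof is built on this observation.

\begin{remarks}
1. Threshold graphs go back to Chv\'atal and Hammer \cite{CH}; the standard
reference is \cite{MP}.

2. The proof in \cite{DHJ} begins with bipartite graph limits and examines
the maps one at a time. It uses a boundary function for surjectivity, separate
uniqueness arguments for closed and for open sets, diagonal slices to show
that boundaries are null, and quantile functions to recover the degree
distribution. Lemma~\ref{Lsandwich} takes the place of these four arguments.
For the topologies, \cite{DHJ} uses two estimates in the L\'evy metric and a
fact from the general theory of the cut distance. Here the measure, $L^1$ and
cut distances are simply computed, by Fubini's theorem.

We keep from \cite{DHJ} the sets $S_\mu$, the use of stars and of compactness,
and the passage between graphs and sets by filling in the diagonal and by
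discretizing. Our bound on the Hausdorff distance is a quantitative form of
their quarter-disc argument.

3. Lov\'asz and Szegedy \cite{LSzF} characterize by subgraph densities the
limits that have an increasing zero-one representation. Bollob\'as, Janson
and Riordan \cite{BJR} study general increasing functions with values in
$\oi$, proving compactness in $L^1$ and comparing the $L^1$ and cut norms; for
threshold graph limits they rely on \cite{DHJ}. We use neither paper.

4. The recovery of a plane set from the lengths of its sections is a classical
subject; see Lorentz \cite{Lorentz}. Fishburn, Lagarias, Reeds and Shepp
\cite{FLRS} showed that the recoverable sets are those of the form
$\{f(x)+g(y)\ge0\}$. Formula \eqref{additive} is an explicit symmetric
representation of this kind. The contraction in Lemma~\ref{Lsandwich} is the
usual device for showing that a convex body has a null boundary.
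\end{remarks}

\subsection*{Overview of the Paper}
Section~\ref{Slimits} contains the definitions for graph limits, and
Section~\ref{Sdeg} those for degree distributions, with one inequality.
Section~\ref{Smain} states and proves the theorem (Theorem~\ref{Tmain}) and
then its bipartite version.

No theorem of graph limit theory is assumed. Besides elementary measure theory
and topology, we use two textbook facts. First, the set $\cP$ of probability
measures on $\oi$ is compact and metrizable in the weak topology, and weak
convergence is equivalent to convergence of the distribution functions at
continuity points, and to convergence of all moments \cite{Bill}. Second, on
the non-empty closed subsets of a compact metric space, the Fell topology is
the topology of the Hausdorff metric \cite[Appendix~A.2]{Kall}.

We write $v(G)$ and $e(G)$ for the order and size of a graph, $U$ for a uniform
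random variable on $\oi$, and $|A|$ for area. The interior $A^\circ$ and
closure $\overline A$ are taken in $\mathbb R^2$. Monotonicity is weak unless
we say otherwise.

\section{Graph limits}\label{Slimits}

The notions in this section come from \cite{LSz,BCLSV,DJ}. For a graph $F$
and a symmetric measurable $W:\oi^2\to\oi$, put
\[
  t(F,W):=\int_{\oi^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\prod_i\dd x_i .
\]
Replacing the factors one at a time gives
\begin{equation}\label{count}
  |t(F,W)-t(F,W')|\le e(F)\,\|W-W'\|_1 .
\end{equation}
Let $i_n(x):=\max(1,\lceil nx\rceil)$. For a graph $G$ on $[n]$, let
$W_G(x,y)$ be $1$ if $i_n(x)$ and $i_n(y)$ are adjacent, and $0$ otherwise.
Then $t(F,G):=t(F,W_G)$ is the homomorphism density of $F$ in $G$; it does not
depend on the labelling.

Let $\cU$ be the countable set of unlabelled graphs. We regard
$\Gamma_W:=(t(F,W))_{F\in\cU}$ as a point of the compact metrizable cube
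$\oi^{\cU}$, and write $t(F,\Gamma)$ for the coordinates of any point
$\Gamma$ of the cube. By definition, $G_n\to\Gamma$ if $v(G_n)\to\infty$ and
$t(F,G_n)\to t(F,\Gamma)$ for all $F$. Such points $\Gamma$ are the
\emph{graph limits}, and they carry the topology of the cube. The set of
limits of threshold graphs is denoted by $\ctoo$.

The \emph{cut norm} and \emph{cut distance} are
\[
  \|K\|_\square:=\sup_{I,J\subseteq\oi}\Bigl|\int_{I\times J}K\Bigr|,
  \qquad
  \dcut(W,W'):=\inf_\varphi
     \bigl\|W-W'\bigl(\varphi(\cdot),\varphi(\cdot)\bigr)\bigr\|_\square,
\]
where $I,J$ are measurable and $\varphi$ runs over the measure preserving
bijections of $\oi$. We use these formulas for non-symmetric functions too.

\section{Degree distributions}\label{Sdeg}

For measurable $W:\oi^2\to\oi$, let $d_W(x):=\int_0^1W(x,y)\dd y$ and let
$\nu(W)\in\cP$ be the law of $d_W(U)$. Thus $\nu(G):=\nu(W_G)$ is the law of
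the degree of a random vertex, divided by $v(G)$. For symmetric $W$,
integrating out the leaves of the star $K_{1,k}$ gives
\[
  t(K_{1,k},W)=\int_0^1 d_W(x)^k\dd x,
\]
the $k$th moment of $\nu(W)$. Accordingly, the \emph{degree distribution}
$\nu(\Gamma)$ is defined as the measure in $\cP$ with moments
$t(K_{1,k},\Gamma)$. By the method of moments it exists for every graph limit,
and
\begin{equation}\label{nu}
  \nu(\Gamma_W)=\nu(W),
  \qquad
  G_n\to\Gamma\ \Longrightarrow\ \nu(G_n)\to\nu(\Gamma).
\end{equation}

We give $\cP$ the Kantorovich--Wasserstein metric
\[
  \rho(\mu,\mu'):=\int_0^1\bigl|\mu'[0,s)-\mu[0,s)\bigr|\dd s .
\]
Weak convergence implies convergence in $\rho$ by dominated convergence.
Since $\cP$ is weakly compact, $\rho$ therefore induces the weak topology.

The next lemma is a one-sided form of the known continuity of $\nu$ in the cut
distance; compare \cite[Section~3]{Bassino}.

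\begin{lemma}\label{Lcut}
If $\mu=\nu(W)$ and $\mu'=\nu(W')$, then
\[
  \int_0^1\bigl(\mu'[0,s)-\mu[0,s)\bigr)_+\dd s\le\dcut(W,W').
\]
\end{lemma}

\begin{proof}
The integrand is at most $\mathbb P\bigl(d_{W'}(U)<s\le d_W(U)\bigr)$. So, with
$I:=\{d_W>d_{W'}\}$, the integral is at most
\[
  \int_I(d_W-d_{W'})=\int_{I\times\oi}(W-W')\le\|W-W'\|_\square .
\]
Rearranging $W'$ does not change $\mu'$, so we may take the infimum.
\end{proof}

\section{Limits of threshold graphs}\label{Smain}

Order $\oi^2$ coordinatewise. For $z=(x,y)$ let $R_z:=[x,1]\times[y,1]$, and
let $L:=(\oi\times\{1\})\cup(\{1\}\times\oi)$. A set $A\subseteq\oi^2$ is
\emph{increasing} if $R_z\subseteq A$ for all $z\in A$. Its section over $x$
is then an interval, whose length $d_A(x)$ increases with $x$; we write
$\nu(A)$ for the law of $d_A(U)$. Define
\begin{itemize}
\item $\cC$: the closed increasing sets that contain $L$;
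\item $\cO$: the open sets $O\subseteq(0,1)^2$ that are increasing within
  $(0,1)^2$, which means that $O\cup L$ is increasing;
\item $\cW$: the indicators $\ind_A$ of increasing sets, that is, the
  increasing zero-one functions, modulo equality a.e.
\end{itemize}
Let $\cC_\cT$, $\cO_\cT$, $\cW_\cT$ be the subclasses given by sets symmetric
under $(x,y)\mapsto(y,x)$. If $S\in\cC$ then $S^\circ\in\cO$: for
$z\in S^\circ$, the set $S$ contains some $R_{z-(\eps,\eps)}$ with $\eps>0$,
and the interior of this rectangle contains $R_z\cap(0,1)^2$.

For $\mu\in\cP$, let
\begin{equation}\label{smu}
  S_\mu:=\{(x,y)\in\oi^2: x\ge\mu[0,1-y)\},
  \qquad W_\mu:=\ind_{S_\mu}.
\end{equation}
The function $y\mapsto\mu[0,1-y)$ is decreasing and right-continuous, hence
lower semicontinuous, and it vanishes at $1$. Thus $S_\mu\in\cC$. Let $\cps$
be the set of $\mu$ for which $S_\mu$ is symmetric, and for $\mu\in\cps$ put
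$\Gamma_\mu:=\Gamma_{W_\mu}$. (In the notation of \cite{DHJ}, where
$S_{\mu^\dagger}$ is the reflection of $S_\mu$, these are the measures with
$\mu^\dagger=\mu$.)

The \emph{measure distance} between two sets is $|S\triangle S'|$. The
\emph{Hausdorff distance} $d_H(S,S')$ between two sets in $\cC$ is the largest
Euclidean distance from a point of either set to the other set.

\begin{lemma}\label{Lsandwich}
Let $A$ be increasing, $\mu:=\nu(A)$ and $S:=S_\mu$. Then
\[
  A^\circ=S^\circ,\qquad \overline A\cup L=S,\qquad
  \ind_{S^\circ}=\ind_A=\ind_S\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Let $z=(x,y)\in\oi^2$. If $z\in A$, then $d_A\ge1-y$ on $[x,1]$, so
$\mu[0,1-y)\le x$ and $z\in S$. If $z\notin A$, then $d_A\le1-y$ on $[0,x]$, so
$\mu[0,1-y]\ge x$. In that case no point $z-(\eps,\eps)$ with $\eps>0$ lies in
$S$, and $z\notin S^\circ$. Therefore
\begin{equation}\label{sandwich}
  S^\circ\subseteq A\subseteq S .
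\end{equation}
For $0<r<1$, the contraction $z\mapsto rz+(1-r)(1,1)$ sends each
$z\in S\setminus L$ into $R_z^\circ\subseteq S^\circ$. In particular
$|S^\circ|\ge r^2|S|$. Letting $r\to1$, we get $|S\setminus S^\circ|=0$ and
$S\setminus L\subseteq\overline{S^\circ}$. Together with \eqref{sandwich},
this proves all three claims.
\end{proof}

\begin{lemma}\label{Ldist}
Let $\mu,\mu'\in\cP$, $S:=S_\mu$ and $S':=S_{\mu'}$. Then $\nu(S)=\mu$, and
\begin{align}
  |S\triangle S'|&=\rho(\mu,\mu'),\label{iso}\\
  \dcut(\ind_S,\ind_{S'})&=\max\bigl(|S\setminus S'|,\,|S'\setminus S|\bigr),
     \label{cut}\\
  d_H(S,S')^2&\le2\,|S\triangle S'|.\label{haus}
\end{align}
\end{lemma}

\begin{proof}
Integrating over the horizontal sections in \eqref{smu} gives
\begin{equation}\label{fubini}
  |S\setminus S'|=\int_0^1\bigl(\mu'[0,s)-\mu[0,s)\bigr)_+\dd s ,
\end{equation}
and \eqref{iso} follows. In particular, $\mu\mapsto S_\mu$ is injective.
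Lemma~\ref{Lsandwich} with $A=S$ gives $S=S_{\nu(S)}$, so $\nu(S)=\mu$.

Lemma~\ref{Lcut} and \eqref{fubini}, applied in both orders, now give $\ge$ in
\eqref{cut}. For $\le$, note that the integral of $\ind_S-\ind_{S'}$ over any
set lies between $-|S'\setminus S|$ and $|S\setminus S'|$.

For \eqref{haus}, suppose that $z\in S$ has distance $h>0$ from $S'$. The open
square $z+(0,h/\sqrt2)^2$ misses $S'$. Since $L\subseteq S'$, both coordinates
of $z$ are at most $1-h$, so the square lies in $R_z\subseteq S$. Hence
$h^2/2\le|S\setminus S'|$. The same holds with $S$ and $S'$ exchanged.
\end{proof}

\subsection*{Non-bipartite case}
The following is \cite[Theorem~5.3]{DHJ}.

\begin{theorem}[Diaconis, Holmes and Janson]\label{Tmain}
Each arrow in
\[
  \ctoo\xrightarrow{\Gamma\mapsto\nu(\Gamma)}
  \cps\xrightarrow{\mu\mapsto S_\mu}
  \cC_\cT\xrightarrow{S\mapsto S^\circ}
  \cO_\cT\xrightarrow{O\mapsto\ind_O}
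  \cW_\cT\xrightarrow{W\mapsto\Gamma_W}\ctoo
\]
is a bijection. The composition of all five is the identity, and the composite
map $\cC_\cT\to\cW_\cT$ is $S\mapsto\ind_S$. In particular,
$\mu\mapsto\Gamma_\mu$ is inverse to $\Gamma\mapsto\nu(\Gamma)$.

The arrows are homeomorphisms of compact metric spaces for every choice among
the following:
\begin{enumerate}
\item[(i)] on $\cps$, the weak topology;
\item[(ii)] on $\cC_\cT$, the Hausdorff distance, the Fell topology or the
  measure distance;
\item[(iii)] on $\cO_\cT$, the measure distance;
\item[(iv)] on $\cW_\cT$, the $L^1$ distance or the cut distance.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: sets and functions.}
Apply Lemma~\ref{Lsandwich} to a set $A\in\cC$, to $A=O\cup L$ with $O\in\cO$,
and to an arbitrary increasing $A$. This shows that the maps
\begin{equation}\label{three}
  \mu\mapsto S_\mu,\qquad \mu\mapsto S_\mu^\circ,\qquad \mu\mapsto W_\mu
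\end{equation}
take $\cP$ onto $\cC$, $\cO$ and $\cW$, and that $\ind_{S_\mu^\circ}=W_\mu$
a.e. By \eqref{iso}, they are isometries from the compact space $(\cP,\rho)$
to the measure and $L^1$ distances. By \eqref{cut}, the cut distance on $\cW$
is within a factor $2$ of the $L^1$ distance. By \eqref{haus}, the bijection
$\cP\to(\cC,d_H)$ is continuous, hence a homeomorphism; this covers the Fell
topology too.

If $A$ is symmetric, so is $S_{\nu(A)}=\overline A\cup L$. Hence the maps
\eqref{three} take $\cps$ onto $\cC_\cT$, $\cO_\cT$ and $\cW_\cT$. These spaces
are compact, because $\cC_\cT$ is the fixed set of reflection, an isometry of
$\cC$.

The map $\mu\mapsto\Gamma_\mu$ is continuous on $\cps$ by \eqref{count}, and
$\nu(\Gamma_\mu)=\mu$ by \eqref{nu} and Lemma~\ref{Ldist}. It is therefore a
homeomorphism, with inverse $\nu$, onto the compact set
$\cK:=\{\Gamma_W:W\in\cW_\cT\}$. We finish by proving that $\cK=\ctoo$.

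\emph{Step 2: $\ctoo\subseteq\cK$.}
Label a threshold graph $G$ so that $w_1\le\dots\le w_n$ in \eqref{weights}.
The set $A:=\{(x,y):w_{i_n(x)}+w_{i_n(y)}>\theta\}$ is symmetric and increasing,
and $\ind_A=W_G$ outside $n$ diagonal squares of total area $1/n$. By
\eqref{count}, $|t(F,G)-t(F,\ind_A)|\le e(F)/n$. Thus a limit of threshold
graphs is also a limit of points of the closed set $\cK$.

\emph{Step 3: $\cK\subseteq\ctoo$.}
The section of a set $S\in\cC$ over $x$ is $[1-d_S(x),1]$, so
\begin{equation}\label{column}
  (x,y)\in S\iff d_S(x)+y\ge1 .
\end{equation}
If $S\in\cC_\cT$, this is also equivalent to $d_S(y)+x\ge1$. The two
inequalities hold together or fail together, so we may add them:
\begin{equation}\label{additive}
  (x,y)\in S\iff w(x)+w(y)\ge2,\qquad\text{where } w(x):=x+d_S(x).
\end{equation}
Let $G_n$ join distinct $i,j\in[n]$ when $(i/n,j/n)\in S$. By
\eqref{additive} it is a threshold graph, with weights $w(i/n)$ and $\theta$
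slightly below $2$. The points $(i_n(x)/n,\,i_n(y)/n)$ tend to $(x,y)$ within
$R_{(x,y)}$. Since $S$ is increasing and closed,
$W_{G_n}(x,y)\to\ind_S(x,y)$ whenever $x\ne y$. Dominated convergence and
\eqref{count} give $G_n\to\Gamma_{\ind_S}$.
\end{proof}

The convergence criterion \cite[Theorem~5.5]{DHJ} follows at once.

\begin{corollary}
Threshold graphs $G_n$ with $v(G_n)\to\infty$ converge exactly when $\nu(G_n)$
has a weak limit $\mu$. Such a limit belongs to $\cps$, and then
$G_n\to\Gamma_\mu$.
\end{corollary}

\begin{proof}
One direction is \eqref{nu}. If $\nu(G_n)\to\mu$, every subsequential limit
$\Gamma$ of $(G_n)$ in the compact cube $\oi^\cU$ lies in $\ctoo$ and has
$\nu(\Gamma)=\mu$. So $\mu\in\cps$ and $\Gamma=\Gamma_\mu$.
\end{proof}

\begin{remark}
The function $w$ in \eqref{additive} is strictly increasing, so
$\{w(x)+w(y)=2\}$ is a null set. Hence the random graph obtained by sampling
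from any symmetric increasing set is given by \eqref{weights} with independent
weights $w(U_i)$ and $\theta=2$. The passage in the other direction, from
random weights to an increasing set, is in \cite[Section~6.2]{DHJ}.
\end{remark}

\subsection*{The bipartite case}
Bipartite graphs here come with a first and a second vertex class, say $[n_1]$
and $[n_2]$. In a \emph{bipartite threshold graph}, $i\in[n_1]$ is joined to
$j\in[n_2]$ exactly when $w'_i+w''_j>\theta$, for some real weights.

Sections~\ref{Slimits} and~\ref{Sdeg} are modified as follows. The function
$W$ need not be symmetric, and $W_G(x,y)$ records whether $i_{n_1}(x)$ is
joined to $i_{n_2}(y)$. The test graphs $F$ are bipartite, with the first
class supplying the first argument of $W$; we write
$\Gamma''_W:=(t(F,W))_F$. Limits are taken as $n_1,n_2\to\infty$, and $\ctboo$
is the set of limits of bipartite threshold graphs. Stars centred in the first
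class define the degree distribution $\nu_1$, so $\nu_1(\Gamma''_W)=\nu(W)$.
The cut distance $\dcut''$ allows different rearrangements of the two
variables.

\begin{theorem}[{\cite[Theorem~5.1]{DHJ}}]
Theorem~\ref{Tmain} holds with the spaces $\ctboo$, $\cP$, $\cC$, $\cO$, $\cW$,
and with $\nu_1$, $\Gamma''_W$, $\dcut''$ in place of $\nu$, $\Gamma_W$,
$\dcut$.
\end{theorem}

\begin{proof}
Inequality \eqref{count} is unchanged. Separate rearrangements also preserve
$\nu(W)$, so Lemma~\ref{Lcut} and \eqref{cut} hold for $\dcut''$. Thus Step~1
applies with its middle paragraph omitted. In Step~2, sorting both classes by
weight makes $W_G$ itself increasing. In Step~3, given $S\in\cC$, take
$n_1=n_2=n$ and join $i$ to $j$ when $(i/n,j/n)\in S$. By \eqref{column} this
is a bipartite threshold graph $G_n$, with weights $d_S(i/n)$ and $j/n$, and
$W_{G_n}\to\ind_S$ pointwise as before.
\end{proof}

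\begin{thebibliography}{99}

\bibitem{Bassino}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot.
Random cographs: Brownian graphon limit and asymptotic degree distribution.
\emph{Random Structures Algorithms} 60 (2022). arXiv:1907.08517.

\bibitem{Bill}
P.~Billingsley. \emph{Probability and Measure}. 3rd ed., Wiley, New York, 1995.

\bibitem{BJR}
B.~Bollob\'as, S.~Janson and O.~Riordan.
Monotone graph limits and quasimonotone graphs.
\emph{Internet Math.} 8 (2012), 187--231.

\bibitem{BCLSV}
C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi.
Convergent sequences of dense graphs I: Subgraph frequencies, metric
properties and testing. \emph{Adv. Math.} 219 (2008), 1801--1851.

\bibitem{CH}
V.~Chv\'atal and P.~L.~Hammer.
Aggregation of inequalities in integer programming.
\emph{Ann. Discrete Math.} 1 (1977), 145--162.

\bibitem{DHJ}
P.~Diaconis, S.~Holmes and S.~Janson.
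Threshold graph limits and random threshold graphs.
\emph{Internet Math.} 5 (2008), 267--320.
Numbering as in arXiv:0908.2448.

\bibitem{DJ}
P.~Diaconis and S.~Janson. Graph limits and exchangeable random graphs.
\emph{Rend. Mat. Appl.} (7) 28 (2008), 33--61.

\bibitem{FLRS}
P.~C.~Fishburn, J.~C.~Lagarias, J.~A.~Reeds and L.~A.~Shepp.
Sets uniquely determined by projections on axes I. Continuous case.
\emph{SIAM J. Appl. Math.} 50 (1990), 288--306.

\bibitem{Kall}
O.~Kallenberg. \emph{Foundations of Modern Probability}.
2nd ed., Springer, New York, 2002.

\bibitem{Lorentz}
G.~G.~Lorentz. A problem of plane measure.
\emph{Amer. J. Math.} 71 (1949), 417--426.

\bibitem{LSz}
L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

\bibitem{LSzF}
L.~Lov\'asz and B.~Szegedy. Finitely forcible graphons.
\emph{J. Combin. Theory Ser. B} 101 (2011), 269--301.

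\bibitem{MP}
N.~V.~R.~Mahadev and U.~N.~Peled.
\emph{Threshold Graphs and Related Topics}. North-Holland, Amsterdam, 1995.

\end{thebibliography}

\end{document}
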